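# Entangling two spins through an Ising chain in a time linear in their distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two defect spins attached, at distance $d$, to the bulk of a transverse field Ising chain with exchange $J<1$. A bosonized treatment of this model gave entangling times exponential in $d$. We analyse the spin Hamiltonian without bosonization and prove that static couplings produce concurrence $1-\varepsilon$ in a time $O\big((1-J)d^2/(J\varepsilon)\big)$. This time is quadratic in $d$ at fixed $J$, and linear when $1-J$ is of order $1/d$. The result holds for an infinite chain, at all temperatures below an explicit threshold. We also prove that no choice of parameters improves on the linear dependence on $d$. The main tool is a Gaussian bound derived from the Lee–Yang theorem, which controls the defects at all times for any gapped Ising ferromagnet.

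## 1 Introduction

Quantum networks rely on entanglement between separated qubits, and contact with an environment usually degrades it. An environment shared by two qubits can nevertheless entangle them [1,2], in harmonic chains even at large separation [3]. In spin chains, distant probes can be entangled in the ground state [4], and second-order perturbation theory relates their effective coupling to a susceptibility of the chain [5]. For applications one also needs to know how long entanglement takes to build up. Times linear in the distance are known for qubits at the two ends of a finite free-fermion chain [6,7]. Those schemes do not carry over to the bulk of a large reservoir, where emitted excitations can escape.

The reservoir problem was studied by Wendenbaum, Taketani, Kajari, Morigi and Karevski [8]. They coupled two degenerate spins to distant sites of an Ising chain and replaced the chain by oscillators, assuming $J\ll1$ and low temperature. They found an oscillating concurrence whose onset time and period grow exponentially with the distance. Defect frequencies near the band lay outside their approximation, and they left the vicinity of the critical point open.

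Both regimes have been explored by other methods. Hartmann, Reuter and Plenio [9] simulated the same Hamiltonian and found slow but accurate transfer for large gaps, and fast but lossy transfer for small gaps. An enhancement near criticality was seen at second order for collectively coupled qubits [10], and numerically for locally coupled ones [11]. Extending the range of an interaction by tuning the qubits close to a band edge is an established idea for magnons and photons [12,13]. These works use effective Hamiltonians or simulations, and do not bound the error uniformly in the distance. Rigorous all-time bounds in terms of the ratio of coupling to gap [14] do not help here, because that ratio diverges with $d$ in the regimes we need.

In this work we reduce the exponential time of Ref. [8] to a linear one, for the exact spin model, and show that linear growth is optimal. We first obtain the concurrence at all times, with an explicit error, for an arbitrary ferromagnetic reservoir. We then combine this with the known form factors of the chain. The qualitative mechanisms are those of Refs. [5,9–13]. Our contribution is their nonperturbative control and the resulting optimal scaling.

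Section 2 introduces the model and the bound that replaces bosonization. Section 3 presents the time evolution, the entangling times and the lower bound. Section 4 concludes, and the appendices complete the proofs.

## 2 The model

Write $X_n=\sigma_n^x$. The reservoir is a ring of $N$ spins, and the defects $A,B$ couple to sites $a$ and $b=a+d$. As in Ref. [8], $H=H_b+H_d-\gamma V$ with

$$
H_b=-J\sum_nX_nX_{n+1}-\sum_n\sigma^z_n-E_0,\qquad H_d=-h(\sigma_A^z+\sigma_B^z),\qquad V=\sigma_A^xX_a+\sigma_B^xX_b. \tag{1}
$$

The constant $E_0$ sets the ground-state energy of $H_b$ to zero. The reservoir starts in its Gibbs state at temperature $T$, uncorrelated with the defects. The infinite chain means the limit $N\to\infty$ at fixed time.

Several results hold more generally for a *network*, by which we mean a finite system

$$
H_b=-\sum_{m<n}J_{mn}X_mX_n-\sum_ng_n\sigma_n^z-E_0,\qquad J_{mn}\ge0,\quad g_n>0.
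$$

By the Perron–Frobenius theorem its ground state $|0\rangle$ is unique and even under the parity $\Pi=\prod_n\sigma_n^z$. Let $\Delta$ be its gap. For $0\le\omega=2h<\Delta$ we define

$$
\chi_{mn}(\omega)=\langle0|X_m\frac{2H_b}{H_b^2-\omega^2}X_n|0\rangle,\qquad \delta=\Delta-\omega,\qquad \eta=\frac{\gamma^2\chi}{\delta}, \tag{2}
$$

where $\chi=\max(\chi_{aa},\chi_{bb})$. Susceptibilities without an argument are taken at $\omega=2h$. Note that $\chi_{nn}(0)\le\chi_{nn}(\omega)$.

We measure entanglement by the concurrence $C$ [16] of the reduced state $\rho(t)$ of the defects. If $F$ is the largest overlap of $\rho$ with a maximally entangled state, then [17]

$$
C\le F\le(1+C)/2. \tag{3}
$$

### 2.1 A Gaussian bound in place of bosonization

A field $\lambda$ applied to a harmonic bath lowers its ground-state energy by exactly $\lambda^2/2$ times the static susceptibility. For a ferromagnet this survives as an inequality.

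**Lemma 1.** *For any network, any site $n$ and all real $\lambda$,*

$$
H_b-\lambda X_n\ge-\tfrac12\lambda^2\chi_{nn}(0). \tag{4}
$$

*Consequently, with $Q=1-|0\rangle\langle0|$,*

$$
\big\|H_b^{-1/2}QX_nQH_b^{-1/2}\big\|^2\le2\chi_{nn}(0)/\Delta. \tag{5}
$$

*Proof.* We use Newman's consequence of the Lee–Yang theorem [15]. In a finite classical Ising pair ferromagnet at zero field, any combination $Y$ of spins with nonnegative coefficients obeys $\langle e^{\lambda Y}\rangle\le e^{\lambda^2\langle Y^2\rangle/2}$ for real $\lambda$.

In the eigenbasis of the $X_m$, each Trotter approximant of $z(\lambda)=\mathrm{Tr}\,e^{-\beta(H_b-\lambda X_n)}$ is proportional to the partition function of such a ferromagnet with a source $\lambda Y$. The approximants converge locally uniformly in complex $\lambda$, so

$$
\ln\frac{z(\lambda)}{z(0)}\le\frac{\lambda^2}{2}\,\frac{z''(0)}{z(0)}.
$$

As $\beta\to\infty$, the spectral representation gives $z''(0)/(\beta z(0))\to2\langle0|X_nH_b^{-1}X_n|0\rangle=\chi_{nn}(0)$. Dividing by $\beta$ and taking this limit proves (4).

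Now take the expectation of (4) in a unit vector and optimize over $\lambda$. This gives $\langle X_n\rangle^2\le2\chi_{nn}(0)\langle H_b\rangle$. If the vector is orthogonal to $|0\rangle$, then $1\le\langle H_b\rangle/\Delta$. Hence $|\langle X_n\rangle|\le(2\chi_{nn}(0)/\Delta)^{1/2}\langle H_b\rangle$, which is (5). ∎

The bound $\|X_n\|=1$ alone would give $1/\Delta^2$ on the right of (5). Near the critical point $\chi_{nn}(0)$ grows only as $\Delta^{-3/4}$, and this gain is what makes the linear time accessible.

### 2.2 Characterization of the bath

For $J<1$ the infinite chain has fermionic excitations of energy $2w_k$, where $w_k=|e^{ik}-J|$. The gap of the ring tends to $\Delta=2(1-J)$ as $N\to\infty$ [18].

The matrix elements of $X_n$ are known exactly [19]; see also Sec. 2 of Ref. [20]. Put $Z=(1-J^2)^{1/4}$. For $f$ bounded and continuous near $[\Delta,\infty)$, they give in the infinite chain

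$$
\langle0|X_af(H_b)X_b|0\rangle=Z\sum_{m\ \mathrm{odd}}\frac{J^{(m^2-1)/2}}{m!}\int_{[-\pi,\pi]^m}\prod_{i}\frac{dk_i}{2\pi w_{k_i}}\prod_{i<j}\left(\frac{|e^{ik_i}-e^{ik_j}|}{w_{k_i}+w_{k_j}}\right)^{2}\cos\Big(d\sum_ik_i\Big)f\Big(2\sum_iw_{k_i}\Big). \tag{6}
$$

Each factor in the pair product is at most one, by the triangle inequality. The $m$-particle weight on the ring is therefore at most $\mathrm{const}^m/m!$, uniformly in large $N$. In particular the susceptibilities of the ring converge to those given by (6).

We parametrize the Zeeman splitting by an inverse length $\mu$ with $0<\mu\le\ln(1/J)$:

$$
h=\sqrt{1+J^2-2J\cosh\mu},\qquad \chi_1=\frac{Z}{2J\sinh\mu}. \tag{7}
$$

The one-particle term of (6) then contributes to $\chi_{ab}$ the amount

$$
Z\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{\cos kd}{2J(\cosh\mu-\cos k)}=\chi_1e^{-\mu d}. \tag{8}
$$

For $h=0$ this is proportional to $J^d$, which explains at leading order the exponential times of Ref. [8]. We shall instead keep $\mu d$ fixed. The remaining terms of (6) are bounded in Appendix B, with the following result.

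**Lemma 2.** *Let $\mu=1/(8d)$, $0<J\le e^{-\mu}$, and let $h$ be given by (7). In the infinite chain,*

$$
\chi\le\tfrac74\chi_1,\qquad \chi_{ab}>\tfrac18\chi_1,\qquad \delta\ge\frac{J}{64(1-J)d^2}. \tag{9}
$$

### 2.3 Symmetric and antisymmetric sectors

We prepare the defects in $|{\downarrow\uparrow}\rangle$, where the arrows refer to $\sigma^z$. For $h=0$ the state $|{\uparrow\uparrow}\rangle$ used in Ref. [8] gives the same concurrence, because $\sigma_A^x$ then commutes with $H$. At $T=0$ the initial state is $(u_++u_-)/\sqrt2$, with

$$
u_\pm=|\pm\rangle\otimes|0\rangle,\qquad |\pm\rangle=\frac{|{\downarrow\uparrow}\rangle\pm|{\uparrow\downarrow}\rangle}{\sqrt2}.
$$

We assume one of the following:

* **(S1)** $h=0$. In this case set $S=\sigma_A^x\sigma_B^x$.
* **(S2)** A permutation of the sites leaves $H_b$ invariant and exchanges $a$ and $b$. In this case let $S$ be that permutation combined with the swap of $A$ and $B$.

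The ring satisfies (S2) by reflection. In either case $S$ commutes with $H_b$, $H_d$, $V$ and $\Pi$, and $Su_\pm=\pm u_\pm$. The two vectors $u_\pm$ thus evolve in orthogonal subspaces.

## 3 Generation of entanglement through the chain

### 3.1 Time evolution of the defects

Our first result describes the dynamics at all times. It contains no reference to the size of the reservoir.

**Theorem 1.** *Consider a network at $T=0$ satisfying (S1) or (S2), with $0\le2h<\Delta$ and $\eta\le1/100$. There is a frequency $\Omega$ with*

$$
|\Omega-2\gamma^2\chi_{ab}|\le18\,\eta\,\gamma^2\chi \tag{10}
$$

*such that, for every $t$,*

$$
\big|\,C(t)-|\sin\Omega t|\,\big|\le24\,\eta. \tag{11}
$$

*If $\Omega>0$, then at $t_*=\pi/(2\Omega)$ the Bell state $|\Phi\rangle=(|{\downarrow\uparrow}\rangle+i|{\uparrow\downarrow}\rangle)/\sqrt2$ satisfies*

$$
\langle\Phi|\rho(t_*)|\Phi\rangle\ge1-12\,\eta. \tag{12}
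$$

The proof is in Appendix A. The leading term of $\Omega$ is the familiar second-order coupling [5,9]. The theorem shows that its validity is governed by $\eta$, and that the oscillations persist indefinitely. No rotating-wave or Markov approximation is made. Since (S1) needs no spatial symmetry, the theorem also covers each realization of a disordered ferromagnet, in any dimension.

### 3.2 Entanglement between distant spins

We now return to the uniform chain and state the main result.

**Theorem 2.** *Let $d\ge1$, $0<\varepsilon\le1/5$ and $0<J\le e^{-1/(8d)}$. Take $h$ and $\chi_1$ from (7) with $\mu=1/(8d)$, and set*

$$
\gamma^2=\frac{\varepsilon\,\delta}{100\,\chi_1},\qquad \delta=2(1-J-h). \tag{13}
$$

*Then there is a time*

$$
t_*\le\frac{400\pi}{\varepsilon\delta}\le10^5\,\frac{(1-J)\,d^2}{J\,\varepsilon} \tag{14}
$$

*at which $C(t_*)\ge1-\varepsilon$ in the infinite chain, for every temperature*

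$$
0\le T\le\frac{\Delta}{2\ln(10^4\Delta d/\varepsilon)}. \tag{15}
$$

*At each such temperature the same holds on all sufficiently long rings.*

*Proof.* First let $T=0$. By Lemma 2 and the convergence noted in Sec. 2.2, all sufficiently long rings satisfy

$$
\chi\le1.76\,\chi_1,\qquad \chi_{ab}\ge\chi_1/8,\qquad \eta\le0.018\,\varepsilon\le0.0036 .
$$

Theorem 1 applies, and (10) gives

$$
\Omega\ge\gamma^2\chi_1\big(\tfrac14-18\cdot0.0036\cdot1.76\big)>\frac{\gamma^2\chi_1}{8}=\frac{\varepsilon\delta}{800}.
$$

By (10), $\Omega$ is also bounded in $N$, so it converges along a subsequence. The state $\rho(t)$ converges uniformly on bounded time intervals, by the locality estimate of Appendix C.1. Hence (11) and (12) hold in the infinite chain, with the limiting $\Omega$ and with $\eta$ replaced by $0.018\,\varepsilon$. Together with (9) this gives (14) and

$$
\langle\Phi|\rho(t_*)|\Phi\rangle\ge1-0.216\,\varepsilon .
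$$

Appendix C.2 shows that a temperature obeying (15) changes this overlap by at most $0.155\,\varepsilon$. The overlap therefore exceeds $1-\varepsilon/2$, and the inequality is strict, so it also holds on long rings. Equation (3) gives $C(t_*)\ge1-\varepsilon$. ∎

Two cases are of particular interest.

*Fixed exchange.* Fix any $0<J<1$, including the values used in Ref. [8], and let $d$ be large. The defects are tuned below the band by $\delta\sim d^{-2}$, and $\gamma^2\sim\varepsilon d^{-3}$. The entangling time is $O(d^2/\varepsilon)$. Temperatures of order $1/\ln(d/\varepsilon)$ are allowed, so the required cooling is only logarithmic in the distance.

*Near the critical point.* For $J=e^{-1/(8d)}$, Eq. (7) gives $h=0$. This is the protocol of Ref. [8], with degenerate defects and only $J$ and $\gamma$ changed. Now $\delta=\Delta\ge15/(64d)$, and (14) gives

$$
t_*\le6000\,d/\varepsilon. \tag{16}
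$$

Here $\gamma^2\sim\varepsilon d^{-7/4}$, and temperatures of order $1/(d\ln(1/\varepsilon))$ are allowed.

The ratio $\gamma/\delta$ grows as $(\varepsilon d)^{1/2}$ in the first case and as $\varepsilon^{1/2}d^{1/8}$ in the second. Both lie outside the range of norm-based perturbation theory at large $d$. We have not optimized the numerical constants.

### 3.3 Entanglement and the light cone

The Lieb–Robinson bound [21] limits the creation of correlations from an uncorrelated state [22]. A near-critical chain is already correlated over the distance $d$, and the defects might extract those correlations without exchanging a signal. Monogamy of entanglement [23] limits how much they can gain in this way.

**Theorem 3.** *Let $N\ge3d$ or $N=\infty$. For all $J>0$, $h$, $\gamma$ and $T$, and every initial product state of the defects,*

$$
C(t)\le\tfrac34+\exp\!\big(4eJt-\lfloor(d-1)/2\rfloor\big). \tag{17}
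$$

*In particular, $C(t)\ge4/5$ requires $t\ge(d-8)/(8eJ)$.*

*Proof.* It suffices to treat finite $N$. Put $r=\lfloor(d-1)/2\rfloor$ and remove the bonds leaving the disjoint intervals $[a-r,a+r]$ and $[b-r,b+r]$. By Lemma 3 of Appendix C, this changes the overlap of $\rho(t)$ with any pure state by at most $e^{4eJt-r}$.

In the cut dynamics each defect interacts only with its own interval. Add a copy $B'$ of $B$, in the same initial state, and let it interact in the same way with the interval centred at $a-d$. The three intervals are disjoint, so the state of $AB$ is unaffected. The Gibbs state is invariant under reflection about $a$, so $\rho_{AB'}=\rho_{AB}$.

Let $P_{AB}$ and $P_{AB'}$ project on the same maximally entangled state of the respective pairs. Then $\|P_{AB}P_{AB'}\|=1/2$, and hence $P_{AB}+P_{AB'}\le3/2$. The cut dynamics therefore has $F\le3/4$. Equation (17) follows from $C\le F$, and the last claim from $r\ge d/2-1$ and $\ln20<3$. ∎

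Theorems 2 and 3 together show that, for each fixed $\varepsilon\le1/5$, the shortest time to reach concurrence $1-\varepsilon$ in the paramagnetic chain is $\Theta(d)$.

## 4 Conclusion

We have shown that two spins statically coupled to the bulk of an Ising chain can become almost maximally entangled in a time polynomial in their distance. The time is at most quadratic at any fixed paramagnetic exchange. It is linear when the correlation length is comparable to the distance, and this is optimal. The exponential slowdown found in Ref. [8] can thus be removed within the same Hamiltonian. The trade-off between speed and quality observed in Ref. [9] costs at most a factor of order $1/\varepsilon$ relative to the light-cone time.

We have not shown that the factor $1/\varepsilon$, the quadratic law at fixed $J$ or the threshold (15) is optimal. The entanglement we obtain at $T=0$ oscillates, so stationary entanglement with permanent couplings remains open. So does the construction of a protocol for the infinite chain at exactly $J=1$.

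## Appendix A: Time evolution of the reduced density matrix

We prove Theorem 1 with the Feshbach projection method [24], using Lemma 1 to bound the remainder.

**Decomposition.** The total parity $\Pi\sigma_A^z\sigma_B^z$ is conserved and equals $-1$. This sector is the orthogonal sum of

$$
\begin{aligned}
\mathcal K_0&=\mathrm{span}\{u_+,u_-\},\\
\mathcal K_1&=\mathrm{span}\{|{\downarrow\uparrow}\rangle,|{\uparrow\downarrow}\rangle\}\otimes\{\text{even states orthogonal to }|0\rangle\},\\
\mathcal K_2&=\mathrm{span}\{|{\uparrow\uparrow}\rangle,|{\downarrow\downarrow}\rangle\}\otimes\{\text{odd states}\}.
\end{aligned}
$$

The operator $H_0=H_b+H_d$ vanishes on $\mathcal K_0$ and equals $H_b\ge\Delta$ on $\mathcal K_1$. On $\mathcal K_2$ it obeys $H_0\ge H_b-\omega\ge(\delta/\Delta)H_b\ge\delta$. The coupling $V$ maps $\mathcal K_0\oplus\mathcal K_1$ into $\mathcal K_2$ and conversely.

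For $E\le0$, let $R_j=(H_0-E)^{-1}$ on $\mathcal K_j$, $j=1,2$, and define $G=R_2^{1/2}VR_1^{1/2}:\mathcal K_1\to\mathcal K_2$. Applying (5) to the two terms of $V$ gives

$$
\gamma^2\|G\|^2\le\gamma^2\cdot\frac{\Delta}{\delta}\cdot4\cdot\frac{2\chi}{\Delta}=8\eta. \tag{A1}
$$

Next,

$$
\varphi_\pm:=Vu_\pm=\frac{|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle}{\sqrt2}\otimes(X_a\pm X_b)|0\rangle,\qquad 
M_\pm:=\langle\varphi_\pm|H_0^{-1}|\varphi_\pm\rangle=\frac{\chi_{aa}+\chi_{bb}}2\pm\chi_{ab}.
$$

Thus $M_\pm\ge0$ and $M_++M_-\le2\chi$.

**Two exact eigenvectors.** Fix a sign and drop it from the notation. Define

$$
\zeta=(1-\gamma^2GG^\dagger)^{-1}R_2^{1/2}\varphi,\qquad y=\gamma R_2^{1/2}\zeta\in\mathcal K_2,\qquad x=\gamma^2R_1^{1/2}G^\dagger\zeta\in\mathcal K_1,
$$

and $\psi=u+x+y$. By substitution, the $\mathcal K_1$ and $\mathcal K_2$ components of $(H-E)\psi$ vanish. Since $\psi$ has the same eigenvalue of $S$ as $u$, the $\mathcal K_0$ component is $-(E+\Sigma(E))u$, where

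$$
\Sigma(E)=\gamma^2\langle\varphi|R_2^{1/2}(1-\gamma^2GG^\dagger)^{-1}R_2^{1/2}|\varphi\rangle .
$$

From (A1) and $(1-|E|/\delta)H_0^{-1}\le R_2\le H_0^{-1}$ we get

$$
\gamma^2M\,(1-|E|/\delta)\le\Sigma(E)\le\frac{\gamma^2M}{1-8\eta}. \tag{A2}
$$

The function $\Sigma$ is continuous, nonnegative and bounded on $E\le0$. So $E+\Sigma(E)=0$ has a solution, and for it $\psi$ is an eigenvector of $H$.

Using $\gamma^2M\le2\eta\delta$ and $\eta\le1/100$, the upper bound in (A2) gives $|E|\le3\eta\delta$. Both bounds then give

$$
|E_\pm+\gamma^2M_\pm|\le9\eta\,\gamma^2M_\pm .
$$

Hence $\Omega=E_--E_+$ satisfies (10).

We also have $\|\zeta\|^2\le M/(1-8\eta)^2$, $\|y\|^2\le\gamma^2\|\zeta\|^2/\delta$ and $\|x\|^2\le8\eta\gamma^2\|\zeta\|^2/\Delta$. Therefore

$$
\|x\|^2+\|y\|^2\le\frac{2\eta(1+8\eta)}{(1-8\eta)^2}\le3\eta=:p .
$$

Each $u_\pm$ thus has weight at least $1-p$ on an eigenvector of $H$. The amplitudes $c_\pm(t)=\langle u_\pm|e^{-iHt}|u_\pm\rangle$ consequently obey

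$$
|c_\pm(t)-e^{-iE_\pm t}|\le2p\qquad\text{for all }t. \tag{A3}
$$

**The reduced state.** The evolved vector is $\phi\otimes|0\rangle$, with $\phi=(c_+|+\rangle+c_-|-\rangle)/\sqrt2$, plus a vector of $\mathcal K_1\oplus\mathcal K_2$. The reservoir part of the latter is orthogonal to $|0\rangle$. Hence

$$
\rho=|\phi\rangle\langle\phi|+\rho',\qquad \rho'\ge0,\qquad q:=\mathrm{Tr}\,\rho'\le1-(1-2p)^2\le4p .
$$

The components of $\phi$ along $|{\downarrow\uparrow}\rangle$ and $|{\uparrow\downarrow}\rangle$ are $(c_+\pm c_-)/2$. Twice the modulus of their product is $c=|c_+^2-c_-^2|/2$.

Convexity of the concurrence gives $C\le c+q$. The best overlap of $\phi$ with a state $(|{\downarrow\uparrow}\rangle+e^{i\theta}|{\uparrow\downarrow}\rangle)/\sqrt2$ gives $F\ge(1-q+c)/2$, so $C\ge c-q$ by (3). Finally, (A3) implies $\big|c-|\sin\Omega t|\big|\le4p$. The total error is at most $8p=24\eta$, which is (11).

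At $t=t_*$, replacing $c_\pm$ by $e^{-iE_\pm t}$ turns $\phi$ into $|\Phi\rangle$ up to a phase. So $|\langle\Phi|\phi\rangle|\ge1-2p$, which gives (12). ∎

## Appendix B: Susceptibility of the chain

We prove Lemma 2. Take $f(E)=2E/(E^2-\omega^2)$ in (6). For $m\ge3$ the energy $E=2\sum_iw_{k_i}$ is at least $3\Delta>3\omega$, so

$$
f(E)\le\frac{9}{4E}\le\frac{9}{8\max_iw_{k_i}} .
$$

For any separation, including zero, the $m$-particle term is then bounded in modulus by

$$
\frac98\,Z\,\frac{J^{(m^2-1)/2}}{m!}\,I_m,\qquad I_m=\int\prod_i\frac{dk_i}{2\pi w_{k_i}}\;\frac1{\max_iw_{k_i}} .
$$

For $0\le k\le\pi$ put $s(k)=\int_0^kdk'/(\pi w_{k'})$. Since $w_k$ is even and increases on $[0,\pi]$, we have $I_m=\int ms^{m-1}\,ds/w$.

The inequality $w_k^2\ge(1-J)^2+4Jk^2/\pi^2$ gives

$$
2\sqrt J\,s(k)\le\operatorname{arsinh}\frac{2\sqrt J\,k}{\pi(1-J)},\qquad\text{and so}\qquad w_k\ge(1-J)\cosh\big(2\sqrt J\,s\big)\ge\frac{1-J}{2}\,e^{2\sqrt J\,s}.
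$$

It follows that $I_m\le2\,m!\,(2\sqrt J)^{-m}/(1-J)$. The remaining power $J^{(m^2-m-1)/2}$ is at most one, and $\sum_{m=3,5,\dots}2^{-m}=1/6$. All terms with $m\ge3$ together are thus bounded by

$$
\frac{3Z}{8(1-J)}\le\frac34\,\frac{Z}{1-J^2}\le\frac34\chi_1 .
$$

The last step uses $2J\sinh\mu\le1-J^2$, which is equivalent to $\mu\le\ln(1/J)$.

With (8), this yields $\chi\le\frac74\chi_1$ and $\chi_{ab}\ge(e^{-1/8}-\frac34)\chi_1>\frac18\chi_1$. Lastly,

$$
\delta=\frac{\Delta^2-\omega^2}{\Delta+\omega}\ge\frac{8J(\cosh\mu-1)}{2\Delta}\ge\frac{J\mu^2}{1-J}.\qquad∎
$$

## Appendix C: Locality and finite temperature

### C.1 Cutting distant bonds

We use the Lieb–Robinson bound in the form that is independent of on-site terms [21]. Let $\ell_j$ be the distance from bond $j$ to the set $\{a,b\}$, and put $v=4eJ$.

**Lemma 3.** *Let $O$ act on the defects. Removing from $H$ at most four bonds, each with $\ell_j\ge r$, changes $O(t)=e^{iHt}Oe^{-iHt}$ by at most $\|O\|e^{vt-r}$ in norm.*

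*Proof.* Treat each defect as part of the site it couples to. Let $D_j(t)$ be the supremum of $\|[O(t),W]\|$ over operators $W$ of norm one on the two sites of bond $j$. The terms of $H$ inside this bond only rotate $W$, and only the two adjacent bonds couple it to the rest. The standard commutator recursion [21] therefore reads

$$
D_j(t)\le D_j(0)+2J\int_0^t\big[D_{j-1}(t')+D_{j+1}(t')\big]dt',\qquad D_j(0)\le2\|O\|e^{-\ell_j}.
$$

Gronwall's inequality for $\max_je^{\ell_j}D_j$ gives $D_j(t)\le2\|O\|e^{vt-\ell_j}$. By Duhamel's formula, the change in $O(t)$ is at most $4J\cdot2\|O\|e^{vt-r}/v\le\|O\|e^{vt-r}$. ∎

Since the reservoir states converge on local observables [18], the lemma also shows that $\rho(t)$ converges as $N\to\infty$, uniformly on bounded time intervals.

### C.2 Thermal excitations

On even local observables, the Gibbs state of the infinite chain is the limit of free-fermion ring states whose modes are independently occupied with probabilities $n_k=(e^{2w_k/T}+1)^{-1}$ [18]. Let $\bar n=\int n_k\,dk/2\pi$. The next estimate is of a known type for Gaussian fermionic states [25], and we include a direct proof.

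**Lemma 4.** *If $0\le W\le1$ acts on $L$ consecutive sites and commutes with $\Pi$, then $|\langle W\rangle_T-\langle W\rangle_0|\le2L\bar n$.*

*Proof.* Subtract $1/2$ from $W$, so that $\|W\|\le1/2$. On a fermion ring of $N$ sites, raise the occupation probabilities from $0$ to $n_k$, one mode at a time. Let $f$ annihilate mode $k$. Before its step the state $\varrho$ has $f\varrho=0$, so the step changes the expectation by

$$
n_k\,\mathrm{Tr}\,\varrho\,(fWf^\dagger-W)=n_k\,\mathrm{Tr}\,\varrho\,\{f,[W,f^\dagger]\}.
$$

The operator $W$ is an even polynomial in the Jordan–Wigner fermions of the interval. Hence only the part $f_{\rm in}$ of $f$ supported on the interval contributes to the right side. The mode is a plane wave, so $\|f_{\rm in}\|^2\le\|\{f_{\rm in},f_{\rm in}^\dagger\}\|=L/N$. Each step is then bounded by $4\|W\|n_kL/N\le2n_kL/N$. Summing over $k$ and letting $N\to\infty$ proves the claim. ∎

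We now bound $\bar n$. The hypotheses of Theorem 2 give $\Delta d\ge15/64$, so (15) implies $T\le\Delta$. Then $n_k\le e^{-\Delta/T}e^{1-2w_k/\Delta}$. Using both $2w_k\ge\Delta$ and $w_k\ge2\sqrt J|k|/\pi$, we obtain

$$
\bar n\le e^{-\Delta/T}\min\Big(1,\frac{e\Delta}{4\sqrt J}\Big)\le\Delta\,e^{-\Delta/T}.
$$

In the last step, use the first entry for $J\le1/2$ and the second for $J\ge1/2$.

Put $\Lambda=(1-J)d^2/\varepsilon$, so that $\Lambda\ge d/(9\varepsilon)$ and, by (14), $vt_*\le4e\cdot10^5\Lambda$. Choose $r=\lceil vt_*+\ln(16/\varepsilon)\rceil$ and cut the two bonds leaving $[a-r,b+r]$. This interval has $L=d+2r+1\le3\cdot10^6\Lambda$ sites.

Let $H'$ be the cut Hamiltonian. The overlap with $|\Phi\rangle$ in the cut dynamics is the reservoir expectation of

$$
W=\langle{\downarrow\uparrow}|\,e^{iH't_*}|\Phi\rangle\langle\Phi|e^{-iH't_*}\,|{\downarrow\uparrow}\rangle .
$$

This operator acts on the interval and satisfies $0\le W\le1$. It commutes with $\Pi$, because $H'$ conserves the total parity and both $|\Phi\rangle$ and $|{\downarrow\uparrow}\rangle$ are eigenstates of $\sigma_A^z\sigma_B^z$.

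Apply Lemma 3 at both temperatures and Lemma 4 to $W$. The overlaps $\langle\Phi|\rho(t_*)|\Phi\rangle$ at temperatures $T$ and $0$ then differ by at most

$$
\frac{2\varepsilon}{16}+2L\bar n\le\frac\varepsilon8+3\cdot10^6\,\frac{\Delta^2d^2}{\varepsilon}\,e^{-\Delta/T}\le\frac\varepsilon8+0.03\,\varepsilon=0.155\,\varepsilon,
$$

where the last inequality is (15). This completes the proof of Theorem 2.
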